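\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{bussproofs,amssymb,amsmath,amsthm,hyperref}
\EnableBpAbbreviations

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SQ}{\mathsf{SQ}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\IS}[1]{\mathit{I\Sigma}_{#1}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\Univ}{\mathrm{Univ}}
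\newcommand{\st}{\mathrm{st}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\ru}[1]{(\mathsf{#1})}

\title{Traces, Fragments of Arithmetic\\ and the Size of Cyclic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In a cyclic proof, induction axioms are traded for loops in the proof graph. Since a loop need not be a valid argument, the graph has to meet a soundness condition. The standard one is the \emph{global trace condition}: along every infinite path one can follow a sequence of terms whose values never increase and decrease infinitely often. Simpson \cite{Sim17} and Berardi and Tatsuta \cite{BT17} showed that cyclic proofs of this kind give no theorems beyond Peano arithmetic $\PA$. One may then ask which fragment of $\PA$ is needed to justify a given cyclic proof, and how long the justification has to be.

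The aim of this paper is to answer both questions for the global trace condition. Our starting point is the theorem of Beklemishev, Shamkanov and Smirnov that their cyclic system $\Sn_n$ is deductively equivalent to $\IS{n+1}$ \cite[Theorem~1]{BSS25}. We remove the variable discipline on which that theorem depends, and we refine deductive equivalence to an equivalence under polynomial time translations.

\bigskip
Three lines of earlier work are closest to ours:
\begin{enumerate}
\item Das \cite{Das20} proved that proofs in Simpson's system $\CA$ consisting of $\Sigma_n$-formulas axiomatize the $\Pi_{n+1}$-consequences of $\IS{n+1}$. He also gave an exponential translation of $\CA$ into $\PA$, and pointed to the cost of checking the trace condition as an obstacle to a polynomial one.
\item Leigh and Wehr \cite{LW25} obtained a direct translation, by unfolding, for traces that follow a single variable, and recovered the upper bound of Das on induction formulas. Grotenhuis and Otten \cite{GO26} extended the unfolding method to abstract cyclic systems with arbitrary traces.
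\item The system $\Sn_n$ of \cite{BSS25} allows $\Pi_{n+1}$-formulas on cycles, together with side formulas of any complexity. In return, traces follow a single variable, and a variable that descends on a cycle cannot be given a fresh value on it. No size bound is stated there. The translation begins by unravelling a graph into a tree, which may be exponentially larger.
\end{enumerate}

We consider a system $\G_n$ that has the restriction on formulas of $\Sn_n$, a substitution rule, and the full trace condition. Our results go beyond the above in two respects.

Firstly, $\G_n$ still proves exactly the theorems of $\IS{n+1}$ (Theorem~\ref{main1}). This contains both the theorem of \cite{BSS25} and the upper bound of Das. A proof $\pi$ that tracks $k$ terms at each node is translated in time $|\pi|^{O(1)}k^{O(k)}$, and proofs in $\Sn_n$ are translated in polynomial time.

Secondly, we determine what the trace condition contributes to the size of proofs. Let $\U$ be the set of all true sentences stating that a given nondeterministic finite automaton accepts every word. Then $\G_n$ is polynomially equivalent to $\IS{n+1}+\U$, and $\CA$ is polynomially equivalent to $\PA+\U$ (Theorem~\ref{main2}). Hence, unless $\NP=\PSPACE$, already $\G_0$ has a superpolynomial speed-up over $\PA$, and over every consistent extension of $\PA$ whose axioms can be recognized in polynomial time. Conversely, if $\NP=\PSPACE$, then some such extension has polynomial size proofs for all of $\CA$. Conditions of this kind are known to be $\PSPACE$-hard to check \cite{LJB01,NST19}. That alone gives no lower bound, because a proof that is hard to check may have an easy conclusion. To our knowledge, no lower bound for translations of $\CA$ into $\PA$ has been derived before, even conditionally.

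Our method uses neither unfolding nor automata on infinite words. We read a proof as a size-change system in the sense of \cite{LJB01} and observe that its runs are bad sequences in the sense of Dickson's lemma. The use of such sequences in termination proofs is well known \cite{FFSS11,VCW12}, as are lexicographic ranking functions for size-change systems \cite{Lee09,Ben10}. We rank bad sequences by a version of the standard ordinal assignment (cf.\ \cite{Sim88}). The treatment of side formulas is taken from \cite{BSS25}.

The paper is organized in the following way. Section~\ref{prelim} fixes the calculus and the conventions on proof size, and Section~\ref{cyclic} defines the systems $\G_n$. In Section~\ref{ranks} we put the trace condition in a finite form and derive a descent principle from it. The translations in the two directions are given in Sections~\ref{uncycle} and~\ref{automata}. In Section~\ref{rules} we show that, without side formulas, the number of tracked terms corresponds exactly to the length of tuples in a rule of lexicographic induction.

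\section{Preliminaries}\label{prelim}

We use the language $0,s,+,\cdot,=$ and the notation of \cite{BSS25}; see \cite{HP93} for the theories $\Q$, $\EA=\mathit{I\Delta}_0+\mathrm{Exp}$ and $\IS{n}$. Formulas are built from $t=u$ and $t\neq u$ by $\wedge,\vee,\forall,\exists$ and are identified up to renaming of bound variables. The negation $\ol\phi$ is defined by duality. We write $t\leq u$ for $\exists z\,(z+t=u)$ and $t<u$ for $s(t)\leq u$. These formulas and their negations count as bounded.

The class $\Sigma_0=\Pi_0$ consists of the bounded formulas. The class $\Pi_{n+1}$ is the closure of $\Sigma_n$ under $\wedge,\vee,\forall$, and $\Sigma_{n+1}$ is its dual. Thus $\Pi_{n+1}$ is closed under subformulas and substitution of terms.

A \emph{sequent} $\Gamma$ is a finite multiset of formulas, read as $\bigvee\Gamma$. The calculus $\SQ$ of \cite{BSS25} has the initial sequents $\Gamma,t=u,t\neq u$ and $\Gamma,s(t)\neq 0$, and the rules
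\begin{gather*}
(\wedge)\ \frac{\Gamma,\phi\quad\Gamma,\psi}{\Gamma,\phi\wedge\psi}\qquad
(\vee)\ \frac{\Gamma,\phi,\psi}{\Gamma,\phi\vee\psi}\qquad
(\forall)\ \frac{\Gamma,\phi[y\mapsto z]}{\Gamma,\forall y\,\phi}\qquad
(\exists)\ \frac{\Gamma,\phi[y\mapsto t],\exists y\,\phi}{\Gamma,\exists y\,\phi}\\[1ex]
\ru{weak}\ \frac{\Gamma}{\Gamma,\Delta}\qquad
\ru{cut}\ \frac{\Gamma,\phi\quad\Gamma,\ol\phi}{\Gamma}\qquad
\ru{case}\ \frac{\Gamma[y\mapsto0]\quad\Gamma[y\mapsto s(y)]}{\Gamma}.
\end{gather*}
In $(\forall)$ the variable $z$ is not free in the conclusion, and in $\ru{case}$ the variable $y$ is free in $\Gamma$. These are the \emph{active} variables of the two rules. There are also \emph{atomic rules}, which infer $\Gamma$ from $\Gamma,t\neq u$. Here $t=u$ is an instance of reflexivity or of a defining equation for $+$ or $\cdot$, or it follows from equations negated in $\Gamma$ by one replacement of equals or by cancelling $s$. We add the rule $\ru{sub}$, which infers $\Gamma\theta$ from $\Gamma$ for a substitution $\theta$ of terms for variables.

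\bigskip
Proofs in theories are Hilbert-style sequences of formulas. The \emph{size} $|\pi|$ of a proof, or of any finite object, is its number of symbols. Finite objects are identified with their codes, and $\ul m$ is the numeral of $m$, of length $O(\log m)$. Elementary functions and predicates are represented by their natural $\Sigma_1$-definitions.

Formulas depending on some finite data have \emph{short} proofs if such proofs can be computed from the data in polynomial time. Two systems are \emph{polynomially equivalent} if proofs in either can be converted in polynomial time into proofs of the same statement in the other. We use the following standard facts (see \cite{Pud98,Bus86}).
\begin{enumerate}
\item[(F1)] Finite $\SQ$-proofs and proofs in $\Q$ can be converted into each other in polynomial time, also in the presence of extra axioms. The deduction theorem takes polynomial time. The usual derivations of $\Sigma_{n+1}$- and $\Pi_{n+1}$-induction from each other, and of the least number principle for $\Sigma_{n+1}$-formulas from either, are schematic and hence short.
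\item[(F2)] If a fixed Turing machine halts on input $m$ after $l$ steps with output $m'$, then an $\EA$-proof of this fact can be computed in time polynomial in $l+|m|$.
\end{enumerate}

A \emph{finite automaton} is nondeterministic and may have several initial states. It is \emph{universal} if it accepts every word over its alphabet. Universality is $\PSPACE$-complete \cite{MS72}. Let $\Univ(z)$ be its natural $\Pi_1$-definition, and let
\[\U:=\{\Univ(\ul A): A\text{ is a universal finite automaton}\}.\]

\section{Cyclic proofs and traces}\label{cyclic}

A \emph{pre-proof} is a finite directed graph, possibly with multiple edges, in which every node is reachable from a root. Each node $a$ is marked by a sequent $\Gamma_a$. Either $\Gamma_a$ is initial and no edge leaves $a$, or $a$ is also marked by an inference with conclusion $\Gamma_a$, and the edges leaving $a$ lead to its premisses. Paths may repeat nodes and edges.

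A variable $x$ is \emph{moved} along an edge leaving $a$ if it is active in the inference at $a$, or if that inference is $\ru{sub}$ and $\theta(x)$ is not $x$.

\begin{definition}\label{restr}
A pre-proof is \emph{$\Pi_{n+1}$-restricted} if every edge from $a$ to $b$ that lies on a cycle satisfies the following conditions.
\begin{enumerate}
\item[(R1)] If the inference at $a$ is $(\wedge)$, $(\forall)$ or $\ru{cut}$, then the formula displayed next to $\Gamma$ in the premiss $\Gamma_b$ is $\Pi_{n+1}$.
\item[(R2)] If it is $\ru{case}$, then the active variable is free only in $\Pi_{n+1}$-formulas of $\Gamma_a$. If it is $\ru{sub}$, then the moved variables are free only in $\Pi_{n+1}$-formulas of $\Gamma_b$.
\end{enumerate}
\end{definition}

These are conditions (d)--(g) of \cite{BSS25}, extended to $\ru{sub}$ and to left premisses of $\ru{case}$. Next we describe traces, following \cite{Sim17,Das20}. Let $e$ be an edge from $a$ to $b$. A term $u$ is a \emph{precursor} of $t$ along $e$ in each of these cases:
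\begin{itemize}
\item the inference at $a$ is $\ru{sub}$, and $t$ is $u\theta$;
\item it is $\ru{case}$, and $u$ is $t[y\mapsto0]$ or $t[y\mapsto s(y)]$, according as $e$ leads to the left or the right premiss;
\item it is any other rule, $u$ is $t$, and no variable of $t$ is moved along $e$.
\end{itemize}
Let $u'$ be a precursor of $t$, or of a term $t'$ such that $t'\neq t$ belongs to $\Gamma_a$. Then the pair $(t,u')$ \emph{descends weakly} along $e$. The pair $(t,u)$ \emph{descends strictly} if, for such a $u'$, either $u'$ is $s(u)$ or $\ol{u<u'}$ belongs to $\Gamma_b$.

\begin{definition}
A \emph{size-change system} $\C$ of \emph{width} $k\geq1$ is a finite directed graph in which each edge carries a set of \emph{arcs} $(i,j,\eps)$, where $1\leq i,j\leq k$ and $\eps\in\{0,1\}$. An arc is \emph{strict} if $\eps=1$ and \emph{weak} otherwise. A \emph{thread} along a path $e_1e_2\dots$ is a sequence $(i_0,i_1,\eps_1),(i_1,i_2,\eps_2),\dots$ of arcs carried by $e_1,e_2,\dots$. The system satisfies the \emph{trace condition} if some tail of every infinite path has a thread with infinitely many strict arcs. It is \emph{diagonal} if all its arcs have the form $(i,i,\eps)$.
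\end{definition}

We denote the set of nodes of $\C$ by $N$ and assume that $|\C|\geq k$.

\begin{definition}
A \emph{cyclic proof} of width $k$ is a pre-proof together with a list of \emph{tracked terms} $t_{a,1},\dots,t_{a,k}$ for each node $a$, and a size-change system on the same graph that satisfies the trace condition. For each weak (strict) arc $(i,j,\eps)$ on an edge from $a$ to $b$, the pair $(t_{a,i},t_{b,j})$ must descend weakly (strictly) along that edge. We write $\G$ for the system of all cyclic proofs and $\G_n$ for the system of $\Pi_{n+1}$-restricted ones.
\end{definition}

Shorter lists are padded with the term $0$. A proof is called diagonal if its size-change system is.

The regular proofs of $\Sn_n$, presented as graphs, are the $\Pi_{n+1}$-restricted pre-proofs without $\ru{sub}$ in which every infinite path has a tail with three properties. It avoids left premisses of $\ru{case}$. A variable that has been active in $\ru{case}$ is never afterwards active in $(\forall)$. Some variable is active in $\ru{case}$ infinitely often.

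Given such a proof, we track at each node the list $y_1,\dots,y_k$ of all variables active in applications of $\ru{case}$. An edge carries $(i,i,0)$ if it does not move $y_i$, and $(i,i,1)$ if it leads to the right premiss of $\ru{case}$ with $y_i$ active. The three properties give the trace condition. So we may regard \emph{every proof of $\Sn_n$ as a diagonal proof of $\G_n$}.

\begin{lemma}\label{easy}
Proofs in $\IS{n+1}$ can be converted into proofs of $\Sn_n$ in polynomial time.
\end{lemma}
\begin{proof}
By (F1) it suffices to give short proofs of the $\Pi_{n+1}$-induction axioms. We recall the derivation from \cite[Section~3]{BSS25}. Let $x$ be free in $\phi\in\Pi_{n+1}$, and put $\psi:=\exists x\,(\phi(x)\wedge\ol{\phi(s(x))})$. Working upwards from $\ol{\phi(0)},\psi,\phi(x)$, apply $\ru{case}$ to $x$. The left premiss has a short logical proof. To the right one apply $(\exists)$ with the term $x$, and then $(\wedge)$. One of the resulting premisses has a short logical proof, and the other follows from the starting sequent by $\ru{weak}$. The only cycle satisfies (R1), (R2) and the three properties above.
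\end{proof}

\section{Loops and ranks}\label{ranks}

In this section we deal with an arbitrary size-change system $\C$ of width $k$. The \emph{weight} of a finite thread is $1$ if it contains a strict arc and $0$ otherwise.

\begin{definition}
The system $\C$ satisfies the \emph{loop condition} if, for every non-empty closed path $c$ and every $r\in\{0,\dots,k-1\}^k$, there is a thread along $c$, from some index $i$ to some index $j$ and of some weight $\eps$, such that $r_i<r_j+\eps$.
\end{definition}

We write $\Loop(z)$ for the natural arithmetization of this condition.

\begin{lemma}\label{traceloop}
The trace condition implies the loop condition.
\end{lemma}
\begin{proof}
Suppose that $c$ and $r$ violate the loop condition, and consider a thread along a tail of $ccc\dots$. Look at the values $r_i$ of its indices at the ends of the successive copies of $c$. They never increase, and they decrease across every copy in which the thread has a strict arc. So the thread has finitely many strict arcs.
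\end{proof}

\begin{lemma}\label{nfa}
There is a polynomial time map $\C\mapsto A_\C$ to finite automata such that $\EA$ proves: for all $\C$, $\Loop(\C)$ holds iff $A_\C$ is universal.
\end{lemma}
\begin{proof}
The alphabet consists of the edges of $\C$ and the digits $0,\dots,k-1$. Call a word \emph{well-formed} if it is $r\,c\,r'$, where $r,r'$ are strings of $k$ digits and $c$ is a non-empty closed path. We let $A_\C$ be the disjoint union of three automata.

The first is deterministic and accepts the words that are not well-formed. It stores a counter up to $k$ and the first and current nodes of the path. The other two need only be described on well-formed words. The second guesses $i$, stores $r_i$, and accepts if $r'_i\neq r_i$. The third guesses $i$, stores $r_i$, and guesses a thread along $c$ starting at $i$, keeping its current index and weight. It accepts if $r_i<r'_j+\eps$ for the final index $j$ and weight $\eps$.

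Each of them has polynomially many states. The only words that can be rejected are the well-formed words $r\,c\,r$, and such a word is accepted exactly when the required thread exists. This argument is elementary and formalizes in $\EA$.
\end{proof}

\begin{lemma}\label{check}
If $\C$ satisfies the trace condition, then an $\EA$-proof of $\Loop(\ul\C)$ can be computed in time $|\C|^{O(1)}k^{O(k)}$. If $\C$ is also diagonal, polynomial time suffices.
\end{lemma}
\begin{proof}
By (F2) it is enough to give an algorithm that accepts $\C$ in the stated time and such that, provably in $\EA$, acceptance implies the loop condition.

Fix a node $a$ and a tuple $r$. The \emph{value} of a thread that starts at index $i$ and has weight $\eps$ is $2r_i-\eps$. For a path $p$ from $a$, let $f_p(j)$ be the least value of a thread along $p$ ending at $j$, or $\infty$ if there is none. Appending a weak arc preserves the value. Appending a strict arc replaces it by the greatest odd number not exceeding it. Both operations are monotone, so $f_{pe}$ can be computed from $f_p$ and $e$.

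A closed path $c$ meets the requirement for $r$ iff $f_c(j)<2r_j$ for some $j$. There are at most $|N|(2k+1)^k$ pairs consisting of the end of a non-empty path $p$ and the function $f_p$, and a graph search finds them all. Doing this for the $|N|k^k$ choices of $a$ and $r$ decides the loop condition. Correctness is proved in $\EA$ by induction on the length of $p$, and the algorithm accepts by Lemma~\ref{traceloop}.

For diagonal $\C$ we use the familiar decomposition into strongly connected components. While the graph has a cycle, choose a component with at least one internal edge. Find an index $i$ such that every internal edge carries an arc from $i$ to $i$ and at least one carries $(i,i,1)$. Delete the internal edges carrying $(i,i,1)$. Accept when no cycle is left.

A suitable $i$ always exists: apply the trace condition to a path that stays in the component and traverses each of its edges infinitely often. So the algorithm accepts in polynomial time. Now argue in $\EA$ and assume acceptance. Given a non-empty closed path $c$, consider the first round in which an edge of $c$ is deleted. In that round $c$ lies inside the chosen component. Hence it has a thread from $i$ to $i$ of weight $1$, which works for every $r$.
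\end{proof}

A \emph{state} of $\C$ is a pair $(a,u)\in N\times\nat^k$. We write $(a,u)\leadsto(b,v)$ if there is an edge from $a$ to $b$ such that $u_i\geq v_j+\eps$ for all its arcs $(i,j,\eps)$. A \emph{run} is a non-empty finite sequence of states $\sigma_1\leadsto\dots\leadsto\sigma_l$. The lexicographic order on tuples is denoted by $\prec$.

\begin{lemma}\label{rank}
There is an elementary function that assigns to each system $\C$ and run $\varrho$ a tuple $\rk(\varrho)=(d_k,\dots,d_0)$ so that $\EA$ proves the following. We have $d_k\leq|N|$, and if $\Loop(\C)$ holds and $\varrho'$ extends $\varrho$ by one state, then $\rk(\varrho')\prec\rk(\varrho)$.
\end{lemma}
\begin{proof}
Say that $(b,v)$ \emph{dominates} $(a,u)$ if $a=b$ and $u_i\leq v_i$ for all $i$. We first show that, under the loop condition, no state of a run dominates an earlier one.

Suppose that $(a,v)$ dominates an earlier state $(a,u)$. The part of the run between them follows a non-empty closed path $c$. Let $r_i$ be the number of indices $m$ with $u_m<u_i$. A thread along $c$ from $i$ to $j$ of weight $\eps$ gives $u_i\geq v_j+\eps\geq u_j+\eps$, whence $r_i\geq r_j+\eps$. So $c$ and $r$ violate the loop condition.

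A \emph{cell} is a pair $(a,f)$, where $a\in N$ and $f$ is a partial function from $\{1,\dots,k\}$ to $\nat$. Its \emph{dimension} is the number of indices at which $f$ is undefined. It \emph{contains} the states $(a,u)$ such that $u$ extends $f$.

For a run $\sigma_1,\dots,\sigma_l$ we define finite sets of cells $K_0,\dots,K_l$. Put $K_0:=\{(a,\varnothing):a\in N\}$. If $\sigma_m=(a,u)$, then $K_m$ results from $K_{m-1}$ by replacing each cell $(a,f)$ containing $\sigma_m$ with all the cells
\[(a,f\cup\{i\mapsto h\}),\qquad i\notin\operatorname{dom}f,\quad h<u_i.\]
Let $d_j$ be the number of cells of dimension $j$ in $K_l$. All values occurring in the cells are bounded by entries of the run, so this defines an elementary function. Clearly $d_k\leq|N|$.

By induction on $m$, a state $(a,v)$ that dominates none of $\sigma_1,\dots,\sigma_m$ lies in a cell of $K_m$. Indeed, suppose that its cell $(a,f)\in K_{m-1}$ is replaced, so that it also contains $\sigma_m=(a,u)$. We have $v_i<u_i$ for some $i$, and $i\notin\operatorname{dom}f$ because both tuples extend $f$. Thus $(a,v)$ lies in one of the new cells.

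Now extend the run by $\sigma_{l+1}$. By the two claims above, $\sigma_{l+1}$ lies in a cell of $K_l$. Let $j$ be the greatest dimension of such a cell. All new cells in $K_{l+1}$ have dimension less than $j$. Hence $d_k,\dots,d_{j+1}$ are unchanged and $d_j$ decreases. Only elementary induction has been used.
\end{proof}

\begin{lemma}\label{descent}
Let $X(\sigma)$ be a $\Sigma_{n+1}$-formula, possibly with parameters. Then $\IS{n+1}$ has short proofs, in the data $X$ and $\C$, of
\[\Loop(\ul\C)\wedge\forall\sigma\,\bigl(X(\sigma)\to\exists\tau\,(X(\tau)\wedge\sigma\leadsto\tau)\bigr)\to\forall\sigma\,\ol{X(\sigma)}.\]
\end{lemma}
\begin{proof}
Let $H(d_k,\dots,d_0)$ say that some run of rank $(d_k,\dots,d_0)$ ends in a state satisfying $X$. This formula is $\Sigma_{n+1}$. No collection is needed, since nothing is required of the earlier states.

Assume the antecedent and $X(\sigma)$. Then $\sigma$ is a state, and the one-element run shows that $H$ holds of some tuple. Choose the least $d_k$ that begins such a tuple, then the least $d_{k-1}$ that can follow it, and so on. These are $k+1$ applications of the least number principle, to the $\Sigma_{n+1}$-formulas $\exists d_{j-1}\dots\exists d_0\,H$. They give the $\prec$-least tuple satisfying $H$. A run witnessing it can be extended by a state satisfying $X$, contrary to Lemma~\ref{rank}.

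The proof consists of one instance of that lemma and $k+1$ steps of polynomial size, so it is short by (F1) and (F2).
\end{proof}

\section{From cyclic proofs to proofs by induction}\label{uncycle}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $\pi$ be a $\G_n$-proof of $\Gamma$ of width $k$, with size-change system $\C$. An $\IS{n+1}$-proof of
\[\textstyle\Loop(\ul\C)\to\bigvee\Gamma\]
can be computed from $\pi$ in polynomial time. An $\IS{n+1}$-proof of $\bigvee\Gamma$ can be computed in time $|\pi|^{O(1)}k^{O(k)}$, and in polynomial time if $\pi$ is diagonal.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{check}. We prove the first.

Let $\vec x$ list all variables that are free in the sequents of $\pi$, active in its inferences, or involved in its substitutions and tracked terms. Let $\vec x'$ be a fresh copy of this list. For a node $a$ put
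\[\textstyle F_a(\vec x):=\ol{\bigvee\Gamma_a},\qquad \st_a(\vec x):=(\ul a,(t_{a,1},\dots,t_{a,k})).\]
For an edge $e$, let $D_e(\vec x,\vec x')$ be the conjunction of the equations $x'=x$ for all $x$ not moved along $e$, and of the following ones:
\begin{itemize}
\item $x'=\theta(x)$ for each moved $x$, if the inference is $\ru{sub}$;
\item $y=0$ and $y'=0$, if $e$ leads to the left premiss of $\ru{case}$;
\item $y=s(y')$, if $e$ leads to the right premiss of $\ru{case}$.
\end{itemize}
The active variable of $(\forall)$ is left unconstrained.

\begin{lemma}\label{local}
For each node $a$ and each edge $e\colon a\to b$, respectively, the following formulas have short proofs in $\EA$:
\begin{gather}
F_a(\vec x)\to\bigvee_{e\colon a\to b}\exists\vec x'\,\bigl(D_e(\vec x,\vec x')\wedge F_b(\vec x')\bigr),\label{step}\\
F_a(\vec x)\wedge D_e(\vec x,\vec x')\wedge F_b(\vec x')\to\bigl(\st_a(\vec x)\leadsto\st_b(\vec x')\bigr).\label{arcs}
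\end{gather}
\end{lemma}
\begin{proof}[Proof of Lemma]
Formula \eqref{step} expresses the soundness of the inference at $a$. For an initial sequent, $F_a$ is refutable. For $\ru{sub}$ take $x'=\theta(x)$. For $(\forall)$ give the active variable the value of a counterexample to the principal formula. For $\ru{case}$ distinguish whether $y$ is zero or a successor. For the other rules take $\vec x'=\vec x$.

For \eqref{arcs}, note that $D_e$ implies $u'(\vec x')=t(\vec x)$ whenever $u'$ is a precursor of $t$. If $t'\neq t$ belongs to $\Gamma_a$, then $F_a$ implies $t'=t$. If $\ol{u<u'}$ belongs to $\Gamma_b$, then $F_b(\vec x')$ implies $u(\vec x')<u'(\vec x')$. The same inequality holds if $u'$ is $s(u)$. So the antecedent implies $t_{a,i}(\vec x)\geq t_{b,j}(\vec x')+\eps$ for every arc $(i,j,\eps)$ of $e$. By (F2) there is a short proof that these are all the arcs of $e$ in $\ul\C$.
\end{proof}

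We work in $\IS{n+1}+\Loop(\ul\C)$ and prove $\forall\vec x\,\bigvee\Gamma_a$ for all nodes $a$, one strongly connected component at a time. The components are taken in an order in which each comes after all others reachable from it. So let $M$ be a component, and assume that the claim has been proved for the end of every edge leaving $M$.

Edges with both ends in $M$ lie on cycles and hence satisfy (R1) and (R2). Split $\vec x$ into the variables $\vec y$ moved along some such edge and the remaining variables $\vec p$. For $a\in M$ write $\Gamma_a$ as $\Phi_a,\Psi_a$, where $\Psi_a$ consists of the $\Pi_{n+1}$-formulas of $\Gamma_a$. Put $\phi_a:=\ol{\bigvee\Phi_a}$. The next lemma adapts \cite[Lemma~5.1]{BSS25}.

\begin{lemma}\label{side}
For all $a,b\in M$, the formula $\phi_a(\vec p,\vec y)\to\phi_b(\vec p,\vec y')$ has a short proof in predicate logic.
\end{lemma}
\begin{proof}[Proof of Lemma]
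First let $e\colon a\to b$ be an edge within $M$. We check that each formula of $\Phi_b$ logically implies a formula of $\Phi_a$.

Case A. The inference is $\ru{weak}$, an atomic rule, $(\wedge)$, $(\forall)$ or $\ru{cut}$. Any new formula in the premiss is $\Pi_{n+1}$, trivially or by (R1). So $\Phi_b\subseteq\Phi_a$.

Case B. The inference is $\ru{case}$ or $\ru{sub}$. By (R2), the formulas changed by the substitution are $\Pi_{n+1}$ in the premiss. Again $\Phi_b\subseteq\Phi_a$.

Case C. The inference is $(\vee)$ or $(\exists)$. A new formula in the premiss implies the principal formula. If the former is not $\Pi_{n+1}$, then neither is the latter, because $\Pi_{n+1}$ is closed under subformulas and substitution.

Thus $\phi_a\to\phi_b$ is provable for each edge within $M$. Since $M$ is strongly connected, all the formulas $\phi_a(\vec p,\vec y)$ with $a\in M$ are equivalent.

For each variable $y$ in $\vec y$, one of these formulas does not contain $y$ free. Indeed, consider an edge within $M$ that moves $y$. For $(\forall)$ take its conclusion. For $\ru{case}$ take its conclusion, and for $\ru{sub}$ its premiss, using (R2). Hence the variables $\vec y$ can be replaced by $\vec y'$ one at a time.
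\end{proof}

Now assume $F_{a_0}(\vec p,\vec y_0)$ for some $a_0\in M$ and some $\vec p,\vec y_0$. By Lemma~\ref{side}, $\phi_a(\vec p,\vec y)$ holds for all $a\in M$ and all $\vec y$. Therefore, with $\vec p$ fixed, $F_a(\vec p,\vec y)$ is equivalent to the $\Sigma_{n+1}$-formula $\ol{\bigvee\Psi_a}$. Consider the $\Sigma_{n+1}$-formula
\[X(\sigma):=\bigvee_{a\in M}\exists\vec y\,\Bigl(\ol{\textstyle\bigvee\Psi_a}(\vec p,\vec y)\wedge\sigma=\st_a(\vec p,\vec y)\Bigr).\]
It holds of $\st_{a_0}(\vec p,\vec y_0)$.

Suppose that $X(\sigma)$ is witnessed by $a$ and $\vec y$. Then $F_a(\vec p,\vec y)$ holds. By \eqref{step} there are an edge $e\colon a\to b$ and values $\vec p',\vec y'$ satisfying $D_e$ and $F_b$. The node $b$ belongs to $M$, because the sequents at the ends of the edges leaving $M$ have been proved. Hence $D_e$ gives $\vec p'=\vec p$. So $\tau:=\st_b(\vec p,\vec y')$ satisfies $X$, and $\sigma\leadsto\tau$ by \eqref{arcs}. Lemma~\ref{descent} now yields a contradiction. This proves the claim for $M$.

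Each component contributes a derivation computable in time polynomial in $|\pi|$. Results for earlier components are quoted and not proved again. Finally, we discharge $\Loop(\ul\C)$ by the deduction theorem.
\end{proof}

Together with Lemma~\ref{easy} this gives the following strengthening of \cite[Theorem~1]{BSS25}.

\begin{corollary}
The system $\G_n$ is deductively equivalent to $\IS{n+1}$. The system $\Sn_n$ is polynomially equivalent to $\IS{n+1}$.
\end{corollary}

\begin{remark}\label{ca}
The rules enter the proof only through Lemmas~\ref{local} and~\ref{side}. For an unrestricted proof we can argue in $\PA$ with all $\Phi_a$ empty, and then Lemma~\ref{side} is vacuous. So the same bounds hold for the translation of $\G$ into $\PA$.

They also hold for $\CA$, which we take as presented in \cite[Section~3]{Das20}: a two-sided calculus for $\Q$ with a substitution rule and a primitive symbol $<$. Read $\Gamma\Rightarrow\Delta$ as the sequent consisting of $\Delta$ and the negations of the formulas in $\Gamma$, and track all terms occurring in it. The steps of traces in $\CA$ are then descending pairs in our sense. Lemma~\ref{local} holds with the two eigenvariable rules treated as $(\forall)$. If the proof contains only $\Sigma_n$-formulas, the argument stays within $\IS{n+1}$, which is the upper bound of Das.
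\end{remark}

\section{From automata to cyclic proofs}\label{automata}

By Lemma~\ref{nfa}, the only expensive step of our translation is the proof of one sentence from $\U$. We now show that cyclic proofs establish every such sentence cheaply.

\begin{lemma}\label{univ}
The sentences of $\U$ have short proofs in $\G_0$ and in $\CA$.
\end{lemma}
\begin{proof}
Let $A$ be a universal automaton with states $Q$, initial states $Q_I$ and final states $Q_F$. For a letter $c$, let $E_c\subseteq Q\times Q$ be its transition relation. Add a new letter $\#$ and put $E_\#:=Q_F\times Q_I$. By universality, all these relations are non-empty.

For a word $w=c_1\dots c_L$ without $\#$ and for $0\leq i\leq L$, let $R_i$ be the set of states reachable from $Q_I$ by reading $c_1\dots c_i$. Define
\[h(w,i,q):=\begin{cases}L-i&\text{if }q\in R_i,\\ 2L+1-i&\text{otherwise.}\end{cases}\]
The following two facts are provable in $\EA$ for an arbitrary automaton.
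\begin{enumerate}
\item[(i)] If $i<L$ and $(p,q)\in E_{c_{i+1}}$, then $h(w,i+1,q)<h(w,i,p)$. For if $p\in R_i$, then $q\in R_{i+1}$. Otherwise the right side is $2L+1-i$ and the left side is at most $2L-i$.
\item[(ii)] If $w$ is rejected and $(p,q)\in E_\#$, then $h(w,0,q)<h(w,L,p)$. For $q\in R_0$ and $p\notin R_L$, so the two values are $L$ and $L+1$.
\end{enumerate}

Take variables $x_q,y_q$ for $q\in Q$, and consider the $\Sigma_1$-formulas
\begin{align*}
\eta(\vec x)&:=\exists w\,\exists i\,\Bigl(w\text{ is a word rejected by }\ul A\wedge i\leq|w|\wedge\bigwedge_{q\in Q}x_q=h(w,i,\ul q)\Bigr),\\
\chi_c&:=\exists\vec y\,\Bigl(\eta(\vec y)\wedge\bigwedge_{(p,q)\in E_c}y_q<x_p\Bigr),\qquad \chi:=\bigvee_c\chi_c,
\end{align*}
where $c$ ranges over the letters including $\#$.

The formula $\eta(\vec x)\to\chi$ has a short proof in $\EA$. If $i<|w|$, pass from $i$ to $i+1$ and use (i). If $i=|w|$, pass to $0$ and use (ii). The necessary facts about the letters and transitions of $\ul A$ have short proofs by (F2). Universality is not used here. By Lemma~\ref{easy} we obtain a short $\G_0$-proof $\pi_0$ of $\ol{\eta(\vec x)},\chi$.

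Let $\Delta_c$ consist of the formulas $\ol{y_q<x_p}$ for $(p,q)\in E_c$. We form the following pre-proof, with one branch for each $c$. The two sequents marked by $\ast$ are the same node.
\[
\AXC{$\pi_0$}
\noLine\UIC{$\vdots$}
\noLine\UIC{$\ol{\eta(\vec x)},\chi$}
\AXC{$\cdots$}
\AXC{$\ol{\eta(\vec x)}\quad\ast$}
\LeftLabel{$\ru{sub}$}\UIC{$\ol{\eta(\vec y)}$}
\LeftLabel{$\ru{weak}$}\UIC{$\ol{\eta(\vec x)},\ol{\eta(\vec y)},\Delta_c$}
\doubleLine\LeftLabel{$(\forall),(\vee)$}\UIC{$\ol{\eta(\vec x)},\ol{\chi_c}$}
\AXC{$\cdots$}
\doubleLine\LeftLabel{$(\wedge)$}\TIC{$\ol{\eta(\vec x)},\ol\chi$}
\LeftLabel{$\ru{cut}$}\BIC{$\ol{\eta(\vec x)}\quad\ast$}
\DisplayProof
\]
Outside $\pi_0$, all formulas on cycles are $\Pi_1$, so the pre-proof is $\Pi_1$-restricted.

Track $\vec y$ at the conclusions of the displayed $\ru{weak}$ and $\ru{sub}$, and $\vec x$ at all other nodes outside $\pi_0$. On the edge entering the sequent with $\Delta_c$, put a strict arc from $x_p$ to $y_q$ for each $(p,q)\in E_c$. On the other edges of the cycle, put weak arcs connecting the variables with the same index. One round through the branch $c$ then has a thread of weight $1$ from $x_p$ to $x_q$ whenever $(p,q)\in E_c$.

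We verify the trace condition. An infinite path that enters $\pi_0$ stays there and has the required thread. Any other infinite path determines an infinite word $c_1c_2\dots$. It suffices to find states $q_m$, for all large $m$, such that $(q_{m-1},q_m)\in E_{c_m}$.

Case A. The letter $\#$ occurs infinitely often. By universality, each block between consecutive occurrences labels a path of $A$ from $Q_I$ to $Q_F$. The relation $E_\#$ joins these paths together.

Case B. Some tail of the word avoids $\#$. By universality, each finite prefix of this tail labels a path of $A$. By K\"onig's lemma, so does the whole tail.

We thus have a short $\G_0$-proof of $\ol{\eta(\vec x)}$, and hence of $\forall\vec x\,\ol{\eta(\vec x)}$. Taking $i=0$ gives a short $\EA$-proof that this sentence implies $\Univ(\ul A)$. Lemma~\ref{easy} and a cut complete the proof in $\G_0$.

For $\CA$ use the same derivation with $\eta(\vec x)$, $\chi$ and their components on the left of $\Rightarrow$. The threads above are traces of $\CA$: they pass through a substitution and progress at the formulas $y_q<x_p$ in the antecedent. Lemma~\ref{easy} is replaced by the usual local simulation of induction in $\CA$ \cite{Sim17,Das20}.
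\end{proof}

\begin{theorem}\label{main2}
The system $\G_n$ is polynomially equivalent to $\IS{n+1}+\U$. The systems $\G$ and $\CA$ are polynomially equivalent to $\PA+\U$.
\end{theorem}
\begin{proof}
Let $\pi$ be a cyclic proof with size-change system $\C$. By Lemmas~\ref{traceloop} and~\ref{nfa}, the sentence $\Univ(\ul{A_\C})$ belongs to $\U$. By Lemma~\ref{nfa} and (F2), there is a short proof that it implies $\Loop(\ul\C)$. It remains to apply Theorem~\ref{main1} or Remark~\ref{ca}.

Conversely, translate a proof from the axioms $\U$ as in Lemma~\ref{easy}, or by the usual simulation in $\CA$, and attach to each such axiom its proof from Lemma~\ref{univ}. Every infinite path eventually stays in one of the attached cyclic proofs.
\end{proof}

Say that a theory \emph{simulates} a cyclic system if every sentence with a cyclic proof of size $m$ has a proof of size $m^{O(1)}$ in the theory. No algorithm for finding it is required. By Theorem~\ref{main2}, $\PA$ simulates $\CA$ if and only if it has polynomial size proofs of the sentences of $\U$. The same holds for $\IS{n+1}$ and $\G_n$.

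\begin{corollary}\label{speed}
Let $T$ be a consistent extension of $\EA$ whose axioms can be recognized in polynomial time.
\begin{enumerate}
\item If $T$ simulates $\G_0$ or $\CA$, then $\NP=\PSPACE$.
\item If this holds with the size bound $O(2^{m^\delta})$ in place of $m^{O(1)}$, for every $\delta>0$, then $\PSPACE\subseteq\bigcap_{\delta>0}\mathrm{NTIME}(2^{m^\delta})$.
\item If $\NP=\PSPACE$, then there is a true $\Pi_1$-sentence $\lambda$ such that $\IS{n+1}+\lambda$ simulates $\G_n$ and $\PA+\lambda$ simulates $\CA$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $A$ is not universal, then $\EA$ refutes $\Univ(\ul A)$, so $T$ does not prove it. If $A$ is universal, then Lemma~\ref{univ} and the hypothesis give a $T$-proof of $\Univ(\ul A)$ of size $|A|^{O(1)}$ in the first case. In the second case they give one of size $O(2^{|A|^\delta})$, for every $\delta>0$. Guessing and checking such a proof recognizes a $\PSPACE$-complete set, which proves 1 and 2.

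For 3, take a polynomial time verifier of polynomial size certificates of universality. Let $\lambda$ say that every automaton with an accepted certificate is universal. By (F2), the sentences of $\U$ have polynomial size proofs in $\EA+\lambda$. Now apply Theorem~\ref{main2}.
\end{proof}

Thus the exponential bound of Das cannot be made subexponential unless the inclusion in part 2 holds. By part 3, an unconditional lower bound for all such theories $T$ would separate $\NP$ from $\PSPACE$.

\section{Induction rules and the width of proofs}\label{rules}

In the presence of side formulas, the width of proofs does not affect what is provable. Without them it has an exact logical meaning. Call a cyclic proof \emph{$\Pi_{n+1}$-pure} if all formulas at nodes lying on cycles are $\Pi_{n+1}$. A proof \emph{from} a theory $T$ may use the axioms of $T$ as initial sequents.

Let $T+\Pi_{n+1}\text{-}\LR_k$ be the closure of $T$ under predicate logic and the rule of \emph{lexicographic induction}
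\[\frac{\forall\vec x\,\bigl(\forall\vec y\,(\vec y\prec\vec x\to\phi(\vec y))\to\phi(\vec x)\bigr)}{\forall\vec x\,\phi(\vec x)},\]
where $\vec x,\vec y$ are $k$-tuples and $\phi\in\Pi_{n+1}$ may have parameters.

\begin{theorem}\label{main3}
Let $T$ extend $\EA$ and let $k\geq1$. A sequent $\Gamma$ has a $\Pi_{n+1}$-pure proof of width $k$ from $T$ iff $T+\Pi_{n+1}\text{-}\LR_k\vdash\bigvee\Gamma$.
\end{theorem}
\begin{proof}
Given a pure proof, we treat its components in the order used for Theorem~\ref{main1}. The sentence $\Loop(\ul\C)$ is provable by Lemma~\ref{check}. The sequent at a node that lies on no cycle is an axiom of $T$ or follows by \eqref{step}. For a component $M$ containing a cycle, let $\zeta(d_k,\dots,d_0)$ be the $\Pi_{n+1}$-formula
\[\bigwedge_{a\in M}\forall\varrho\,\forall\vec x\,\Bigl(\varrho\text{ is a run of rank }(d_k,\dots,d_0)\text{ ending in }\st_a(\vec x)\to{\textstyle\bigvee\Gamma_a}\Bigr).\]
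By Lemmas~\ref{local} and~\ref{rank} and the results for earlier components, it is provable that if $\zeta$ fails at a tuple, then it fails at a $\prec$-smaller one.

So we can apply the rule to $\zeta(\ul m,d_{k-1},\dots,d_0)$ for $m=0,1,\dots,|N|$ in turn. The premiss for $m$ follows from the conclusions for the smaller values. Since ranks satisfy $d_k\leq|N|$, the one-element runs now give $\bigvee\Gamma_a$ for all $a\in M$.

For the converse, we only have to show that pure proofs of width $k$ are closed under the rule. The formula $\forall\vec y\,(\vec y\prec\vec x\to\phi(\vec y))$ is logically equivalent to the $\Pi_{n+1}$-formula
\[\alpha:=\forall\vec y\,\bigwedge_{j=1}^k\bigl(y_1\neq x_1\vee\dots\vee y_{j-1}\neq x_{j-1}\vee\ol{y_j<x_j}\vee\phi(\vec y)\bigr).\]
The premiss of the rule gives a pure proof of $\phi(\vec x),\ol\alpha$. Derive $\phi(\vec x)$ by a cut on $\alpha$. Above the other premiss, the rules $(\forall)$, $(\wedge)$ and $(\vee)$ lead to the $k$ sequents
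\[\phi(\vec x),\ y_1\neq x_1,\ \dots,\ y_{j-1}\neq x_{j-1},\ \ol{y_j<x_j},\ \phi(\vec y).\]
Obtain the $j$-th of them by $\ru{weak}$ from $\ol{y_j<x_j},\phi(\vec y)$. Obtain this by $\ru{weak}$ from $\phi(\vec y)$, and the latter by $\ru{sub}$ from the root $\phi(\vec x)$.

Track $\vec y$ at the two sequents just introduced, and $\vec x$ at the other nodes of the cycle. The edge of the lower weakening carries the arcs $(i,i,0)$ for $i<j$ and $(j,j,1)$. The other edges of the cycle carry all arcs $(i,i,0)$. On an infinite path that keeps returning to the root, take the least $j$ whose branch is used infinitely often. On a tail of the path, the index $j$ gives a thread with infinitely many strict arcs.
\end{proof}

For $k=1$ the rule is equivalent to the ordinary $\Pi_{n+1}$-induction rule, so we obtain the theory characterized in \cite[Theorem~2]{BSS25}. For $T=\EA$, the union over all $k$ is axiomatized over $\EA$ by the $\Pi_{n+1}$-consequences of $\IS{n+1}$. One inclusion holds because $\IS{n+1}$ is closed under each of the rules. For the other, Das shows that these consequences follow from conclusions of $\CA$-proofs consisting of $\Sigma_n$-formulas, and the first half of our proof applies to those by Remark~\ref{ca}. So the theories of \cite{BSS25} and \cite{Das20} are the two ends of one scale, indexed by width.

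\section{Conclusion}

We have shown that the correspondence between $\Pi_{n+1}$-restricted cycles and $\IS{n+1}$ holds under the full trace condition. Up to polynomial translations, the difference between cyclic and inductive proofs is exactly the ability to use true instances of a $\PSPACE$-complete problem as axioms. For diagonal proofs, including those of $\Sn_n$, there is no difference.

Two questions suggest themselves. Firstly, we do not know whether the factor $k^{O(k)}$ in Theorem~\ref{main1} can be lowered to $2^{O(k)}$. Secondly, it would be useful to locate the theories of Theorem~\ref{main3} in the hierarchy of iterated reflection principles. One expects width $k$ to correspond to about $\omega^k$ iterations, but we have not proved this.

\begin{thebibliography}{FFSS11}

\bibitem[Ben10]{Ben10} A.~M. Ben-Amram. Size-change termination, monotonicity constraints and ranking functions. \emph{Logical Methods in Computer Science} 6(3), 2010.

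\bibitem[BSS25]{BSS25} L.~D. Beklemishev, D.~S. Shamkanov and I.~N. Smirnov. Fragments of arithmetic and cyclic proofs. arXiv:2502.06639, 2025.

\bibitem[BT17]{BT17} S.~Berardi and M.~Tatsuta. Equivalence of inductive definitions and cyclic proofs under arithmetic. In \emph{LICS}, 2017.

\bibitem[Bus86]{Bus86} S.~R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem[Das20]{Das20} A.~Das. On the logical complexity of cyclic arithmetic. \emph{Logical Methods in Computer Science} 16(1), 1:1--1:39, 2020.

\bibitem[FFSS11]{FFSS11} D.~Figueira, S.~Figueira, S.~Schmitz and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. In \emph{LICS}, 2011.

\bibitem[GO26]{GO26} L.~Grotenhuis and D.~Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.

\bibitem[HP93]{HP93} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

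\bibitem[Lee09]{Lee09} C.~S. Lee. Ranking functions for size-change termination. \emph{ACM Transactions on Programming Languages and Systems} 31(3), 2009.

\bibitem[LJB01]{LJB01} C.~S. Lee, N.~D. Jones and A.~M. Ben-Amram. The size-change principle for program termination. In \emph{POPL}, 2001.

\bibitem[LW25]{LW25} G.~E. Leigh and D.~Wehr. Unravelling cyclic first-order arithmetic. arXiv:2507.20865, 2025.

\bibitem[MS72]{MS72} A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{13th Annual Symposium on Switching and Automata Theory}, 1972.

\bibitem[NST19]{NST19} R.~Nollet, A.~Saurin and C.~Tasson. PSPACE-completeness of a thread criterion for circular proofs in linear logic with least and greatest fixed points. In \emph{TABLEAUX}, 2019.

\bibitem[Pud98]{Pud98} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, 547--637. Elsevier, 1998.

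\bibitem[Sim17]{Sim17} A.~Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. In \emph{FoSSaCS}, 2017.

\bibitem[Sim88]{Sim88} S.~G. Simpson. Ordinal numbers and the Hilbert basis theorem. \emph{Journal of Symbolic Logic} 53(3), 961--974, 1988.

\bibitem[VCW12]{VCW12} D.~Vytiniotis, T.~Coquand and D.~Wahlstedt. Stop when you are almost-full. In \emph{ITP}, 2012.

\end{thebibliography}

\end{document}
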